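\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\ain}{a_{\rm in}}
\newcommand{\aout}{a_{\rm out}}

\title{On the Determination of Local Observables\\ by an S--Matrix With Particle Production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An asymptotically complete theory of a massive scalar particle in $d\ge2$ spacetime dimensions is shown to be determined by its S-matrix, provided that a certain amplitude for producing a slow particle in a collision of fast ones does not decrease faster than every power of the energy. Any two theories with such an S-matrix have the same wedge algebras. No crossing symmetry or analyticity of scattering amplitudes is assumed. The proof builds wedge-localized operators out of incoming and outgoing fields.
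\end{abstract}

\section{Introduction}

The inverse scattering problem of quantum field theory has two parts. One has to find a local theory with a prescribed S-matrix, and one has to show that there is only one. For factorizing S-matrices in two dimensions, the first part has been treated successfully by operator-algebraic methods. Starting from the wedge-local fields of Schroer and Wiesbrock \cite{SW}, local observables were obtained from the modular nuclearity condition \cite{BL}, first for $S_2=-1$ \cite{Le05} and later for a large class of scattering functions \cite{Le08,AL}. Much less is known about the second part, in particular when particles can be produced.

The fields of a theory cannot be unique, since relatively local fields have the same S-matrix \cite{Bo60}. What one may hope is that the S-matrix fixes the algebras $\A(W)$ of wedge regions, and with them the largest local net $\OO\mapsto\bigcap_{W\supset\OO}\A(W)$. For massless particles, whose asymptotic fields are well localized, there are results of this kind \cite{BF,Ta}. In a massive theory the S-matrix fixes the modular data of $\A(W)$, but modular data do not determine an algebra. Schroer has given an argument for uniqueness which assumes crossing symmetry for all form factors and applies it to unbounded operators affiliated with the wedge algebras \cite{Sch}. Mund has characterized the free net by temperate polarization-free generators localized in cones \cite{Mu12}. Temperate generators are incompatible with particle production, even if they are only localized in wedges \cite{BBS}. We know of no uniqueness theorem for a massive theory in which particles are produced.

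Such a theorem is proved here, and particle production is what drives the proof. A particle of energy $E$ which comes in close to the past horizon of the left wedge $W$ stays inside $W$ for a time of order $E^2$. We show that it decouples from localized slow matter in a much shorter time. Its incoming creation and annihilation operators can therefore be replaced by elements of $\A(W)$, with an error smaller than every power of $E$. The same holds for the outgoing operators of a fast particle which leaves along the future horizon. If $g^R$ and $g^L$ are the wave functions of two such particles, the product
\begin{equation}\label{four}
 \Xi=\ain(g^R)\,\aout(g^L)\,\ain^*(g^R)\,\aout^*(g^L)
\end{equation}
is computed from the S-matrix alone. Yet up to this error it belongs to the wedge algebra of \emph{every} theory with that S-matrix. For a factorizing S-matrix, $\Xi\Omega$ is a multiple of the vacuum and nothing is gained. But if the collision can produce a slow particle, then $\Xi$ creates this particle from the vacuum, and the transforms of $\Xi$ suffice to identify $\A(W)$. The precise statement is Theorem \ref{main}.

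Several ideas behind the argument are familiar from other contexts. Fast probes are a standard tool in inverse potential scattering \cite{EW}, and nonlinear collisions serve as artificial sources in classical inverse problems \cite{KLU}. The alternating order in \eqref{four} is that of the out-of-time-order correlators of \cite{ShS}, and mixed products of incoming and outgoing operators were studied in \cite{CGHM}. In massless two-dimensional theories, asymptotic fields are exactly wedge-local \cite{DT}. Exchanging an operator in a wedge for one in the opposite wedge is a device from wedge-local scattering theory \cite{BBS,Du}.

Section two contains the localization estimate for fast particles, which concerns a single theory. In section three it is applied to two theories with the same S-matrix. The scope of the result is discussed in the Conclusions.

\section{Wedge Localization of Fast Particles}

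We consider a local net $\OO\mapsto\A(\OO)$ of von Neumann algebras on $d$-dimensional Minkowski space, $d\ge2$. It acts on a Hilbert space $\Hil$ and is covariant under a positive energy representation $U$ of the proper orthochronous Poincar\'e group. The vacuum $\Omega$ is unique and cyclic, and we write $\langle X\rangle:=\langle\Omega,X\Omega\rangle$. The algebra of a wedge is generated by the algebras of the double cones whose closures it contains.

We use the coordinates $x^\pm=x^0\pm x^1$ and $p_\pm=p^0\pm p^1$, so that $px=\frac12(p_+x^-+p_-x^+)-p_\perp x_\perp$. The left wedge is $W=\{x^+<0<x^-\}$, and $W'=-W$. The boost $\Lambda(\lambda)$ multiplies $x^\pm$ and $p_\pm$ by $e^{\pm\lambda}$, and $U(\Lambda(\lambda))=e^{i\lambda K}$. Our assumptions are the following.
\begin{enumerate}
\item[(i)] The mass operator has an isolated eigenvalue, which we take to be $1$. Its eigenspace $\Hil_1=P_1\Hil$ carries the irreducible representation of spin zero.
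\item[(ii)] The incoming scattering states of this particle span $\Hil$, and so do the outgoing ones.
\item[(iii)] The modular operator of $(\A(W),\Omega)$ is $\Delta=e^{2\pi K}$.
\end{enumerate}
Assumption (iii) implies $\A(W)'=\A(W')$. It holds for nets generated by Wightman fields \cite{BW}, and it has been derived from asymptotic completeness in $d=4$ \cite{Mu01}. For Haag--Ruelle theory we refer to \cite{Ar}. By (ii), the asymptotic operators $\ain^\#(g)$, $\aout^\#(g)$, $g\in\Hil_1$, are defined on all vectors of bounded energy. On vectors of energy at most $E$ they are bounded by $\|g\|(1+E)^{1/2}$.

For an operator $X$ we put
\[
 X_{x,\lambda}:=U(x)e^{i\lambda K}Xe^{-i\lambda K}U(-x),\qquad
 X(\varphi):=\int dx\,h(x)X_{x,0},
\]
where $\varphi(p)=\int dx\,h(x)e^{ipx}$. Thus $X(\varphi)\Omega=\varphi(P)X\Omega$, and $X(\varphi)$ changes the energy-momentum by elements of ${\rm supp}\,\varphi$.

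A function is \emph{Gevrey} if its $n$-th derivatives are bounded by $(cn^c)^n$ for some $c$. A local operator is \emph{regular} if it is obtained by smearing a local operator over the Poincar\'e group with a Gevrey function of compact support. The regular operators in a wedge are weakly dense in its algebra. For regular $A$, the wave function $P_1A\Omega$ is locally Gevrey. Since local operators create a dense set in $\Hil_1$, one can choose $A$ so that $P_1A\Omega$ has no zeros on a given compact set.

Everything below depends on a large parameter $E$. A quantity is called \emph{negligible} if it is $O(\exp(-E^\alpha))$ for some $\alpha>0$. The letters $c$ and $\alpha$ denote positive constants, independent of $E$, which may change from line to line.

\begin{definition}\label{adm}
Fix $0<\delta\le\frac1{20}$, and let $\gamma$ be a Gevrey function of compact support. A \emph{right-moving fast operator} of energy $e\in[E^{2/3},E]$ is $\ain^*(g)$ or $\ain(g)$ with
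\[ g(p)=\gamma\big((p_+-e)/E^\delta,\,p_\perp\big). \]
A \emph{left-moving} one is $\aout^*(g)$ or $\aout(g)$, with $p_-$ in place of $p_+$.

Consider a product $\Xi=f_r\cdots f_1$ of fast operators in which only the energies $e_j$ and the width $E^\delta$ depend on $E$. Let $q_j^+$ ($q_j^-$) be the sum of the energies of the right-moving (left-moving) factors among $f_1,\dots,f_j$, annihilators being counted negatively. The product is \emph{admissible} if $q_r^+=q_r^-=0$ and, with $\pm$ the direction of $f_j$,
\[
 |q^\pm_{j-1}|\le e_j^2E^{-1-5\delta}\ \text{ if $f_j$ creates},\qquad
 |q^\pm_{j}|\le e_j^2E^{-1-5\delta}\ \text{ if $f_j$ annihilates}.
\]
\end{definition}

The last condition says that each fast particle is much faster than everything else present when it is created or removed. It is invariant under taking adjoints. The product \eqref{four}, with all energies equal to $E$, is admissible. So is
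\begin{equation}\label{five}
 \Xi=\ain(g^R_3)\,\ain(g^R_2)\,\aout(g^L)\,\ain^*(g^R_1)\,\aout^*(g^L),
\end{equation}
where $g^R_2$ and $g^R_3$ have the energies $E-E^{2/3}$ and $E^{2/3}$, and the other factors have energy $E$.

For fixed $\lambda_0$, let
\[ \G_E:=\{(x,\lambda):\ 1\le -x^+\le E^\delta,\ \ 1\le x^-\le E^\delta,\ \ |\lambda|\le\lambda_0\}. \]
The transverse part of $x$ is not restricted. For a regular operator $C$ we put $C^\flat:=C(\chi(\,\cdot\,/E^\delta))$, where $\chi$ is Gevrey, has compact support and equals $1$ near the origin. Then $\|C-C^\flat\|$ is negligible.

\begin{proposition}\label{prop}
Let $\Xi$ be admissible. There are bounded operators $X$, with $\|X\|\le E^c$, which have the following properties.
\begin{enumerate}
\item[(a)] For $(x,\lambda)\in\G_E$, the distance of $X_{x,\lambda}$ from $\A(W)$ is negligible. For each $k$, the distance of $X$ from the algebra of the double cone of radius $R$ around the origin is at most $c_kE^{c_k}R^{-k}$.
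\item[(b)] Fix $n$ and a regular operator $C$, possibly $C=1$. For $(x_j,\lambda_j)\in\G_E$ put
\[ Y:=\Xi_{x_1,\lambda_1}\cdots\Xi_{x_n,\lambda_n},\qquad \widehat Y:=X_{x_1,\lambda_1}\cdots X_{x_n,\lambda_n}. \]
Then $\|(Y-\widehat Y)C^\flat_{0,\lambda}\Omega\|$ and $\|(Y^*-\widehat Y^*)C^\flat_{0,\lambda}\Omega\|$ are negligible, uniformly in the $(x_j,\lambda_j)$ and in $|\lambda|\le\delta\log E$.
\end{enumerate}
\end{proposition}

Asymptotic completeness by itself gives no rate for the convergence of Haag--Ruelle approximants on vectors such as $C\Omega$. The rate will come from (iii). A particle deep inside a wedge carries a large value of $K$, and the contributions of different particles in the same wedge cannot cancel. The following Lemma expresses this without reference to particles. We write $K_y:=U(y)KU(-y)$.

\begin{lemma}\label{boost}
Let $z-y\in W$ and $r^2:=(y^+-z^+)(z^--y^-)$. Let $\chi_1\in C_c^\infty((-2,2))$, $\nu\ge1$, $V\in\A(W+y)$ and $w:=\chi_1(K_y/\nu)V\Omega$. Then for $Q\in\A(W+z)$,
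\begin{equation}\label{cluster}
 \big|\langle w,Qw\rangle-\langle Q\rangle\|w\|^2\big|\le c\,e^{14\nu-r}\,\|V\|^2\|Q\|,
\end{equation}
where $c$ depends only on $\chi_1$.
\end{lemma}

\begin{proof}
By covariance we may take $y=0$ and $z=(0,-r,0,\dots,0)$. Smearing $V$ over the boosts gives $V_1\in\A(W)$ with $V_1\Omega=w$, whose spectrum with respect to the boosts lies in $[-2\nu,2\nu]$. Hence $V_1$ is entire for the modular group. With $J$ the modular conjugation,
\[ V_2:=J\Delta^{1/2}V_1^*\Delta^{-1/2}J\in\A(W'),\qquad V_2\Omega=w . \]
The Fourier transform of $\beta\mapsto\chi_1(\beta/\nu)e^{\pm\pi\beta}$ has $L^1$-norm at most $c\nu e^{2\pi\nu}$, so $\|V_2\|\le ce^{7\nu}\|V\|$. By locality, $\langle w,Qw\rangle=\langle V_2^*V_2Q\rangle$.

Put $Q_0:=Q_{-z,0}\in\A(W)$. Continuation of the boosts gives $\Delta^{1/4}Q\Omega=e^{-rP^0}\Delta^{1/4}Q_0\Omega$. Therefore
\[ \langle V_2^*V_2Q\rangle=\langle\Delta^{-1/4}V_2^*V_2\Omega,\ e^{-rP^0}\Delta^{1/4}Q_0\Omega\rangle . \]
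The vectors $\Delta^{-1/4}V_2^*V_2\Omega$ and $\Delta^{1/4}Q_0\Omega$ have norms at most $\|V_2\|^2$ and $\|Q\|$, and $P^0\ge1$ on $\Omega^\perp$. This proves \eqref{cluster}.
\end{proof}

Next we introduce the Haag--Ruelle approximants of a right-moving fast operator. Its wave function is the boost, by the rapidity $\log e$, of $g_0(p)=\gamma((p_+-1)e/E^\delta,p_\perp)$. The support of $g_0$ stays in a fixed compact set. Choose a regular $A$ such that $a:=P_1A\Omega$ has no zeros there, and a Gevrey function $\chi_0$ supported in $(-\frac12,\frac12)$ with $\chi_0(0)=1$. Regarding $g_0$ and $a$ as functions of $(p_+,p_\perp)$, put
\[
 \varphi_\tau(p):=\chi_0(p^2-1)\,\frac{g_0(p_+,p_\perp)}{a(p_+,p_\perp)}\,e^{-i\tau(p^0-\omega)},\qquad
 A_\tau:=A(\varphi_\tau)_{0,\log e},
\]
where $\omega=(1+\mathbf p^2)^{1/2}$. We only consider $\tau\ge\tau_0:=eE^{-\delta/2}$, and write $\dot A_\tau=\partial_\tau A_\tau$. These operators are bounded by a power of $\tau$ and have three further properties.
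\begin{enumerate}
\item[(H1)] $A_\tau\Omega=g$ and $\dot A_\tau\Omega=0$. Both operators change $P_+$ by $e+O(E^\delta)$ and $P_-$ by $O(1/e)$.
\item[(H2)] The velocities $\mathbf p/\omega$ on ${\rm supp}\,\varphi_\tau$ lie in a fixed compact subset $\mathcal V$ of the open unit ball. Fix $c_0>0$ and let $\rho\ge c_0\tau$. Then $A(\varphi_\tau)$ and its $\tau$-derivative are within $\exp(-\rho^\alpha)$ of operators localized in the $\rho$-neighbourhood of $-\tau(1,\mathcal V)$. In particular, $A_\tau$ and $\dot A_\tau$ are within $\exp(-\tau^\alpha)$ of $\A(W+z)$, where
\begin{equation}\label{z} z^+=-c_1e\tau,\qquad z^-=-c_2\tau/e . \end{equation}
\item[(H3)] If $\Psi$ has bounded energy and spectral support in $\{p_+\le eE^{-\delta}\}$, then $A_\tau\Psi\to\ain^*(g)\Psi$ as $\tau\to\infty$.
\end{enumerate}
Property (H2) is the non-stationary phase estimate. At distance $\rho$ from $-\tau(1,\mathcal V)$, $n$ integrations by parts bound the Fourier transform of $\varphi_\tau$ by $(cn^ce/(E^\delta\rho))^n$. One optimizes in $n$ and notes that $E^\delta\rho/e\ge\max(c_0E^{\delta/2},\rho/E)$ exceeds a positive power of $\rho$.

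For incoming states with disjoint velocity supports, (H3) is the Haag--Ruelle theorem, because their velocities lie outside $\mathcal V$ in the rest frame of $g$. It extends to all $\Psi$ by (ii), since $A_\tau$ is bounded on every subspace of bounded energy, uniformly in $\tau$. The latter is a consequence of Buchholz' estimate \cite{Bu90}: an almost local operator with compact, strictly energy-decreasing momentum transfer, smeared in space with a function $h$, is bounded by $c\|h\|_2$ on such a subspace.

For left-moving operators one exchanges $p_+$ and $p_-$, and reverses the boost and the sign of $\tau$ in the phase. In \eqref{z} one then has $z^-=c_1e\tau$ and $z^+=c_2\tau/e$. All arguments below are symmetric under this exchange.

To apply Lemma \ref{boost} we have to control $K$ and the localization simultaneously. Let $D:=[K,\,\cdot\,]$ and $\ell\ge E^{1+2\delta}$. We call an operator $T$ \emph{$\ell$-tame} if
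\begin{align}
 &\|D^nT\|\le\ell^c(c\ell)^n\qquad\text{for }0\le n\le\ell^\alpha,\label{t1}\\
 &{\rm dist}\big(T,\A(W+y_\ell)\big)\le\exp(-\ell^\alpha),\qquad y_\ell^+=-y_\ell^-=\ell/E.\label{t2}
\end{align}
This is a property of families of operators for large $E$, with constants independent of $E$, $\ell$ and the other parameters. Adjoints and products of a fixed number of $\ell$-tame operators are $\ell$-tame, by the Leibniz rule.

\begin{lemma}\label{tame}
The operators $C^\flat_{0,\lambda}$, $|\lambda|\le\delta\log E$, are $\ell$-tame for all $\ell\ge E^{1+2\delta}$. If also $\ell\ge\tau E^{1+\delta}/e$, then $(A_\tau)_{x,\lambda}$ and $(\dot A_\tau)_{x,\lambda}$ are $\ell$-tame for $(x,\lambda)\in\G_E$.
\end{lemma}

\begin{proof}
The derivation $D$ commutes with boosts and transverse translations. It acts on $A(\varphi)$ as the sum of its action on $A$ and the action of $\pm i(p_+\partial_{p_+}-p_-\partial_{p_-})$ on $\varphi$. For regular $A$ we have $\|D^nA\|\le(cn^c)^n$. This gives \eqref{t1} for $C^\flat$, since the vector field is invariant under dilations.

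For the approximants we pass to the rest frame, where the light-cone components of the translation are at most $cE^{1+\delta}$. The norm of $A(\varphi)$ is bounded by the derivatives of $\varphi$ up to order $d+1$. Each of $n$ derivatives costs at most $c(\tau+E^{1+\delta}+n)$ if it falls on the analytic phase, and at most $cEn^c$ if it falls on a Gevrey factor. Both are at most $c\ell$ for $n\le\ell^\alpha$ and small $\alpha$. This proves \eqref{t1}.

The operator $C^\flat$ is within $\exp(-\rho^\alpha)$ of the algebra of a double cone of radius $\rho\ge\frac12E^\delta$. The boost enlarges light-cone coordinates by at most $E^\delta$, so the choice $\rho=\ell/(2E^{1+\delta})$ gives \eqref{t2}. For the approximants, the translation $x$ only moves them deeper into the wedge. If $\ell\le\tau E^4$, then $\ell$ is at most a power of $\tau$, and \eqref{t2} follows from \eqref{z} because $c_2\tau/e\ll\ell/E$. If $\ell>\tau E^4$, use (H2) with $\rho=\ell/E^3$.
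\end{proof}

We can now show that the asymptotic limit is already reached at the time $\tau_0$.

\begin{lemma}\label{rate}
Let $f$ be a right-moving fast operator of energy $e$, and let $\hat f$ be $A_{\tau_0}$ if $f$ creates and $A_{\tau_0}^*$ if $f$ annihilates. Let both be transformed by the same element of $\G_E$. Put $\kappa:=e^2E^{-1-4\delta}$.

Let $T$ be $\ell$-tame for all $\ell\ge E^{1+2\delta}$, and let $\Phi=T\Omega$ have energy at most $cE$. If $f$ creates, assume that the spectral support of $\Phi$ lies in $\{p_+\le\kappa\}$. If $f$ annihilates, assume this of the spectral support of $\Phi$ shifted by the momentum transfer of $\hat f$. Then $\|(f-\hat f)\Phi\|$ is negligible.
\end{lemma}

\begin{proof}
The element of $\G_E$ changes only constants, and we suppress it. For $\tau\ge\tau_0$ put
\[ \ell:=\varepsilon\,e\tau/\kappa=\varepsilon\,\tau E^{1+4\delta}/e, \]
with a small constant $\varepsilon$ to be fixed below. For large $E$ we have $\tau\le\ell\le\tau^3$, and $\ell$ satisfies both conditions of Lemma \ref{tame}. Let $V:=T$ if $f$ creates and $V:=\dot A_\tau^*T$ if $f$ annihilates. Then $V$ is $\ell$-tame, with constants independent of $\varepsilon$. The vector $w:=V\Omega$ has spectral support in $\{p_+\le\kappa,\ p_-\le cE\}$. We claim that
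\begin{equation}\label{claim}
 \|\dot A_\tau w\|\le\exp(-\ell^\alpha).
\end{equation}

Define $y$ by $y^+=\ell/E$, $y^-=-\ell/\kappa$ and $y_\perp=0$. Then $W+y\supset W+y_\ell$, and $|py|\le c\ell$ on the spectral support of $w$. We may write $U(-y)w=h(P)w$, where $h$ is the product of $e^{-ipy}$ with Gevrey cutoffs in $p_+/\kappa$ and $p_-/E$. The $n$-th derivative of $h$ along the boosts is bounded by $(c\ell+cn^c)^n$. Since $K^nw=(D^nV)\Omega$, the Leibniz rule and \eqref{t1} give
\[ \|K_y^nw\|=\|K^nh(P)w\|\le\ell^c(c_3\ell)^n\qquad\text{for }n\le\ell^\alpha . \]
Put $\nu:=2c_3\ell$, and let $\chi_1$ equal $1$ on $[-1,1]$. Taking the largest admitted $n$, we find that $\|w-\chi_1(K_y/\nu)w\|\le\exp(-\ell^\alpha)$. By \eqref{t2} there is therefore $V_0\in\A(W+y)$, with $\|V_0\|\le\ell^c$, such that $w_0:=\chi_1(K_y/\nu)V_0\Omega$ is within $\exp(-\ell^\alpha)$ of $w$.

By (H2) there is $F\in\A(W+z)$ within $\exp(-\ell^\alpha)$ of $\dot A_\tau$, and by (H1) it satisfies $\|F\Omega\|\le\exp(-\ell^\alpha)$. Since $c_2\tau/e\le\ell/(2\kappa)$, the distance between $y$ and $z$ obeys
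\[ r^2\ge c_1e\tau\cdot\frac{\ell}{2\kappa}=\frac{c_1\ell^2}{2\varepsilon}. \]
We fix $\varepsilon$ so small that $r\ge15\nu$. Lemma \ref{boost} with $Q=F^*F$ gives
\[ \|Fw_0\|^2\le\|F\Omega\|^2\|w_0\|^2+\ell^ce^{-\nu}. \]
This proves \eqref{claim}.

If $f$ creates, \eqref{claim} is a bound on $\|\dot A_\tau\Phi\|$. If $f$ annihilates, then $\|\dot A_\tau^*\Phi\|^2=\langle\dot A_\tau w,\Phi\rangle$, and the same kind of bound follows. Integrating over $\tau\ge\tau_0$, we see that $A^\#_\tau\Phi$ converges, and that the limit differs negligibly from $\hat f\Phi$. For a creator the limit is $f\Phi$ by (H3). For an annihilator, $A_\tau^*\Phi$ and $f\Phi$ both lie in the subspace on which (H3) holds, and the limit is identified by taking adjoints.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $X$ be obtained from $\Xi$ by replacing each factor $f$ by $\hat f$. At $\tau=\tau_0$ the number $c_2\tau/e$ in \eqref{z} is $O(E^{-\delta/2})$. Hence (a) follows from (H2).

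For (b), write $Y=f_s\cdots f_1$ in terms of transformed fast operators. Then
\[ (Y-\widehat Y)C^\flat_{0,\lambda}\Omega=\sum_{j=1}^sf_s\cdots f_{j+1}\,(f_j-\hat f_j)\,T_j\Omega,\qquad T_j:=\hat f_{j-1}\cdots\hat f_1\,C^\flat_{0,\lambda}. \]
All vectors occurring here have energy at most $cE$, so the factors $f_s\cdots f_{j+1}$ cost only a power of $E$. By Lemma \ref{tame}, $T_j$ is $\ell$-tame for all $\ell\ge E^{1+2\delta}$.

It remains to check the spectral hypothesis of Lemma \ref{rate}, say for right-moving $f_j$. The operator $C^\flat_{0,\lambda}$ contributes $O(E^{2\delta})$ to $P_+$. By (H1), each completed copy of $\Xi$ contributes $O(E^\delta)$. By admissibility, the copy containing $f_j$ contributes $O(e_j^2E^{-1-5\delta})+O(E^\delta)$. The sum is less than $\kappa=e_j^2E^{-1-4\delta}$ for large $E$, because $\kappa\ge E^{1/3-4\delta}$ and $6\delta<\frac13$. The same argument applies to $Y^*$.
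\end{proof}

\section{Application to the Inverse Scattering Problem}

Let $\A_1$ and $\A_2$ be two nets satisfying (i)--(iii). We say that they have the same S-matrix if their one-particle spaces can be identified, covariantly, in such a way that the two scattering operators on Fock space agree. Identifying the outgoing states, we then obtain two nets on one Hilbert space. They have the same $U$, the same $\Omega$, and the same operators $\ain^\#$ and $\aout^\#$.

In particular, admissible products depend only on the S-matrix. For example, on the incoming Fock space the product \eqref{four} satisfies
\[ \Xi\Omega=a(g^R)\,S^*a(g^L)\,S\,a^*(g^R)g^L . \]
Two fast particles collide, the left-moving one is found again, and the remainder is analyzed in terms of incoming states. The one-particle component of $\Xi\Omega$ is the amplitude for this remainder to consist of the right-moving particle and one slow particle.

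We parametrize the mass shell by $k=p_\perp$ and the rapidity $\theta=\frac12\log(p_+/p_-)$, with the measure $d\theta\,dk$. For $\psi\in C_c^\infty(\Rl)$ put
\begin{equation}\label{b}
 b_E(k):=\int d\theta\,\overline{\psi(\theta)}\,(P_1\Xi\Omega)(\theta,k).
\end{equation}

\begin{definition}\label{prod}
The S-matrix has \emph{central production} if, for each compact set $\mathcal K\subset\Rl^{d-2}$, there are an admissible $\Xi$, a function $\psi$, a number $N$ and a sequence $E\to\infty$ along which the measure of $\{k\in\mathcal K:|b_E(k)|<E^{-N}\}$ tends to zero.
\end{definition}

For $d=2$ this just means that $|b_E|\ge E^{-N}$ for arbitrarily large values of $E$.

\begin{theorem}\label{main}
Let $\A_1$ and $\A_2$ satisfy (i)--(iii) and have the same S-matrix. If this S-matrix has central production, then $\A_1$ and $\A_2$ assign the same algebra to every wedge. In particular, if each net assigns to a double cone the intersection of the algebras of the wedges containing it, then the two nets are equal.
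\end{theorem}

The hypothesis fails for factorizing S-matrices. Perturbation theory indicates that it is the generic situation otherwise. To lowest order, $b_E$ is a power of $E$ times a smeared $2\to3$ amplitude for \eqref{four}, and a smeared $2\to4$ amplitude for \eqref{five}, at widely separated rapidities. For a cubic self-interaction the first tree amplitude has a non-zero limit. For a quartic one the second does. In two dimensions, the vanishing of tree amplitudes in such limits is what singles out the integrable Lagrangians \cite{GMSVZ}. These remarks are not used in the proof.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: A vector which measures the failure of mutual locality.}
Let $C_i\in\A_i(W')$ be regular, and put $Z:=C_1^*C_2$. We want to show that $\langle[Z,B]\rangle=0$ for all $B\in\A_1(W)$. For $t>0$ define
\[ Z^t:=\int d\lambda\,e^{-t\cosh(\lambda/4)}\,Z_{0,\lambda}. \]
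The weight is analytic and rapidly decreasing in the strip $|{\rm Im}\,\lambda|\le\pi$. Hence $Z^t\Omega$ lies in the domain of $\Delta^{-1/2}$, that is, of the adjoint of the Tomita operator $\mathcal S$ of $\A_1(W)$. With $\zeta:=Z^{t*}\Omega-\mathcal S^*Z^t\Omega$ we have
\begin{equation}\label{zeta}
 \langle[Z^t,B]\rangle=\langle\zeta,B\Omega\rangle,\qquad B\in\A_1(W).
\end{equation}

Let $\Xi$ be admissible, and let $Y$ be a product as in Proposition \ref{prop}. The Proposition, applied to each net, gives approximants $\widehat Y_1$ and $\widehat Y_2$ of the same operator $Y$. We write $\approx$ for equality up to negligible terms, and abbreviate $(C_i)_{0,\lambda}$ by $C_i$ for $|\lambda|\le\delta\log E$. Part (b) with $C=1$ gives $\widehat Y_1\Omega\approx\widehat Y_2\Omega$. By part (a), $\widehat Y_i$ commutes with $C_i$ up to negligible terms. Using (b) again, we obtain
\begin{align*}
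 \langle Z_{0,\lambda}\widehat Y_1\rangle
 &\approx\langle C_1\Omega,C_2\widehat Y_2\Omega\rangle
 \approx\langle C_1\Omega,\widehat Y_2C_2\Omega\rangle
 \approx\langle C_1^\flat\Omega,YC_2^\flat\Omega\rangle,\\
 \langle\widehat Y_1Z_{0,\lambda}\rangle
 &=\langle C_1\widehat Y_1^*\Omega,C_2\Omega\rangle
 \approx\langle\widehat Y_1^*C_1\Omega,C_2\Omega\rangle
 \approx\langle Y^*C_1^\flat\Omega,C_2^\flat\Omega\rangle .
\end{align*}
The right-hand sides are equal. The rapidities $|\lambda|>\delta\log E$ make a negligible contribution to $Z^t$. So \eqref{zeta} and (a) yield
\begin{equation}\label{small}
 \big|\langle\zeta,X_{x_1,\lambda_1}\cdots X_{x_n,\lambda_n}\Omega\rangle\big|\le c\exp(-E^{\alpha_n})\qquad\text{for }(x_j,\lambda_j)\in\G_E .
\end{equation}
Here $X$ is the approximant of $\Xi$ in the net $\A_1$. The next two steps take place in that net.

\emph{Step 2: The operators $X$ generate all scattering states.}
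Let $g_1,\dots,g_n$ be smooth wave functions of compact support. Assume that the velocities $p^1/\omega$ on their supports lie in disjoint intervals, in increasing order, and let $u_j$ separate the $j$-th interval from the next. By (ii), the vectors $\Psi=(g_1\times\dots\times g_n)_{\rm out}$ of this kind, together with $\Omega$, are total in $\Hil$. Choose $\Xi$, $\psi$, $N$ and the sequence of energies according to Definition \ref{prod}, with $\mathcal K$ containing all transverse momenta which occur. Let $\lambda_0$ be so large that $\psi(\theta-\lambda)$ vanishes on the supports of the $g_j$ for $|\lambda|>\lambda_0$. Put $T:=E^\beta$ with $0<\beta<\min(\alpha_n,\delta)$.

Define $b(k)$ by \eqref{b}, with $X$ in place of $\Xi$. By Proposition \ref{prop}, $b-b_E$ is negligible in $L^2(dk)$. On compact sets, each derivative of $b$ is bounded by a power of $E$. Indeed, after multiplication by a test function, $b$ is the Fourier transform of $x_\perp\mapsto\langle B^*X_{x_\perp,0}\rangle$, where $B$ is a fixed almost local operator creating a one-particle state. This function decreases rapidly, with constants polynomial in $E$, by Proposition \ref{prop}(a) and the cluster theorem \cite{Fr}. Put
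\[ \iota:=\frac{\bar b}{|b|^2+E^{-2N-2}},\qquad g_j':=\iota\,b\,g_j . \]
The derivatives of $\iota$ are also bounded by powers of $E$. Moreover, $0\le\iota b\le1$, and $\iota b\to1$ in measure on $\mathcal K$. Hence $g_j'\to g_j$ in $\Hil_1$.

For $p^0>0$ define
\[
 \varphi_{j,\lambda}(p):=\chi_0(p^2-1)\,\overline{\psi(\theta-\lambda)}\,g_j(\theta,k)\,\iota(k)\,e^{iT(p^0-\omega)},\qquad
 X_j:=\int d\lambda\,X_{0,\lambda}(\varphi_{j,\lambda}),
\]
where $(\theta,k)$ is the point of the mass shell with spatial momentum $\mathbf p$, and $\varphi_{j,\lambda}=0$ for $p^0\le0$. The boosts shift $\theta$, so the integration over $\lambda$ produces the factor $b(k)$. Thus
\[ X_j\Omega=g_j' . \]

The factor $\iota$ amounts to a smearing in $x_\perp$ whose $L^1$-norm is bounded by a power of $E$. The rest of the test function is, up to $O(T^{-\infty})$ in $L^1$, supported in an arbitrarily small multiple of $T$ around the points $T(1,\mathbf v)$, where $\mathbf v$ is a velocity of $g_j$. We cut it off to this region. This changes $X_j$ by $O(E^{-\infty})$, and all translations which now occur satisfy
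\begin{equation}\label{range}
 0\le x^+\le3T,\qquad 1\le x^-\le3T .
\end{equation}
By Proposition \ref{prop}(a), $X_j$ is within $O(E^{-\infty})$ of $\A_1(W+T(1,u_j,0,\dots,0))$.

Let $B_j$ be an ordinary Haag--Ruelle operator at time $T$ with $B_j\Omega=g_j'$, the factor $\iota b$ again being a transverse smearing. For $j\ge2$ it is within $O(E^{-\infty})$ of $\A_1(W'+T(1,u_{j-1},0,\dots,0))$. We replace $X_n\Omega$ by $B_n\Omega$, commute $B_n$ to the left, and repeat. This gives
\[
 v_E:=X_1\cdots X_n\Omega=B_n\cdots B_1\Omega+O(E^{-\infty})=(g_1'\times\dots\times g_n')_{\rm out}+O(E^{-\infty}).
\]
The last equality is the Haag--Ruelle estimate $O(T^{-\infty})$. It is uniform under transverse translations of the factors, because the wave packets are separated in the $x^1$-direction. Consequently $v_E\to\Psi$.

\emph{Step 3: The vector $\zeta$ vanishes.}
The function
\[ F(s):=\langle\zeta,e^{isP_-/2}v_E\rangle \]
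is analytic in the upper half plane and bounded there, uniformly in $E$. For real $s$, the unitary $e^{isP_-/2}$ shifts $x^+$ by $s$. If $s\in[-5T,-4T]$, it carries the translations \eqref{range} into $\G_E$. The total $L^1$-norm of the smearing functions is bounded by a power of $E$. So \eqref{small} gives
\[ |F(s)|\le E^c\exp(-E^{\alpha_n})\qquad\text{for }s\in[-5T,-4T]. \]
The harmonic measure of this interval at the point $i$ is at least $c/T$. By the two-constants theorem,
\[ |F(i)|\le c'\exp(-cE^{\alpha_n-\beta})\longrightarrow0 . \]
Hence $\langle\zeta,e^{-P_-/2}\Psi\rangle=0$. Also $\langle\zeta,\Omega\rangle=0$, by \eqref{zeta} with $B=1$. Since $e^{-P_-/2}$ is injective, it follows that $\zeta=0$.

\emph{Step 4: Equality of the wedge algebras.}
We normalize the weight in $Z^t$ and let $t\to\infty$. Then \eqref{zeta} gives
\[ \langle C_1^*C_2B\rangle=\langle BC_1^*C_2\rangle=\langle C_1^*BC_2\rangle,\qquad B\in\A_1(W). \]
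By weak continuity this holds for all $C_i\in\A_i(W')$. As $\Omega$ is cyclic for $\A_1(W')$, we get $C_2B\Omega=BC_2\Omega$. For $C_2,C_2'\in\A_2(W')$ it follows that
\[ C_2B\,C_2'\Omega=C_2C_2'B\Omega=BC_2\,C_2'\Omega . \]
So $B$ commutes with $\A_2(W')$, which means $\A_1(W)\subset\A_2(W)$. Exchanging the two nets gives equality. All other wedges follow by covariance, since $W'$ is covered by wedge duality.
\end{proof}

\section{Conclusions}

We have shown that an S-matrix with central production is the S-matrix of at most one net of wedge algebras satisfying (i)--(iii). The constructions of \cite{Le05,Le08} obtain wedge-local operators from the absence of particle production, through the Zamolodchikov algebra. Here they are obtained from its presence.

The theorem also turns symmetries of the S-matrix into symmetries of the theory. Suppose that an S-matrix with central production conserves the parity $\Gamma$ of the particle number. Then the net $\Gamma\A\Gamma$ has the same scattering states as $\A$. Hence $\Gamma$ maps every wedge algebra onto itself.

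The result has limits. Central production is a hypothesis on the S-matrix. We have checked it only at tree level, and not in a rigorously constructed model. Stated without this hypothesis, Theorem \ref{main} says for $d=2$ that if two different theories share an S-matrix, then all the amplitudes \eqref{b} decrease faster than every power of the energy. It is natural to conjecture that this happens only for factorizing S-matrices, but we have not proved it. The factorizing case itself is out of reach of the present method. Finally, we have treated a single scalar particle. With several species, one would need a production amplitude for each of them.

\end{document}
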